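\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Sx}{\Sigma^{\scriptscriptstyle{\times}}}

\title[A short proof of Lev's bound]%
  {A short proof of Lev's nonlinear bound \\
   for the number of subsequence sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
We give a short proof, using no outside results, of Lev's structure theorem
for zero-sum-free sequences with few subsequence sums. The proof does not
need the theorem's assumption on the length. As a result, the range of the
theorem grows from $c|\alpha|^{4/3}$ to $c|\alpha|^{3/2}$ subsequence sums,
where $|\alpha|$ is the length of the sequence and $c>0$ is absolute.
\end{abstract}

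\maketitle

\section{Background and motivation}

A finite sequence over an abelian group is \emph{zero-sum-free} if no
nonempty subsequence adds up to zero. The question of how few subsequence
sums such a sequence can have goes back to Eggleton and Erd\H os~\cite{ee}.
If the length is $n$, then there are at least $n+1$ sums, the empty one
included. Olson and White~\cite{ow} showed that there are at least $2n$
unless the terms generate a cyclic group. Following work of Gao~\cite{g}, the
zero-sum-free sequences of length exceeding $|G|/2$ in a finite cyclic group
$G$ were described by Savchev and Chen~\cite{sc} and by Yuan~\cite{y}.
Lev~\cite{l1} carried this description over to all zero-sum-free sequences
with fewer than $2n$ sums. In~\cite{l2} he obtained a structure theorem in
which the coefficient $2$ is replaced, essentially, by any integer $C$ with
$2\le C\le\frac14n^{1/3}$. That theorem is our subject.

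The theorem is tied to the corresponding question for zero-sum-free
\emph{sets}. Olson~\cite{o} proved that such a set of size $n$ has at least
$n^2/9$ subset sums, and Gao, Huang, Hui, Li, Liu, and Peng~\cite{ghhllp}
raised this to $n^2/6$. For large $n$, the least possible number of nonempty
subset sums has recently been shown to be $\lfloor n^2/2\rfloor+1$; see
Liu~\cite{liu} and Han, Liu, and Zhong~\cite{hlz}.

The only earlier proof of Lev's theorem known to us is the original one. It
quotes three results, among them the $n^2/6$ theorem of~\cite{ghhllp}. It
then studies sequences that are stable under a certain transfer operation,
and controls their two largest multiplicities by several rounds of estimates
and a concavity argument. The proof below consists of three short lemmas, all
proved here, and one counting argument.

\section{The main result}

We write $\Sigma(\alpha)$ for the set of sums of all subsequences of
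$\alpha$, and $\Sx(\alpha)$ for the set of sums of the nonempty ones. The set
of group elements occurring in $\alpha$ is $\supp(\alpha)$.

\begin{theorem}\label{t:main}
Let $C\ge2$ be an integer, and let $\alpha$ be a zero-sum-free sequence of
length $n$ over an abelian group, with
  $$ |\Sigma(\alpha)|<Cn-C^2\sqrt{6n}. $$
Then one can find an integer $h>n-C\sqrt{6n}$ and an element
$a\in\supp(\alpha)$ with $\ord(a)>h+1$ for which the progression
$P:=\{a,2a,\dotsc,ha\}$ satisfies
  $$ \Sigma(\supp(\alpha))+P\subseteq\Sx(\alpha). $$
Furthermore, $\Sigma(\supp(\alpha))\subseteq X+P-P$ for some set
$X\subseteq\Sigma(\supp(\alpha))$ with $0\in X$ and $|X|\le C-1$. In
particular, every term of $\alpha$ has the form $x+ta$, where $x\in X$ and
$t$ is an integer with $|t|\le h-1$.
\end{theorem}

\begin{remark}
With the extra assumption $n\ge(4C)^3$, this is \cite[Theorem~1]{l2}. Lev
conjectured in \cite[Remark~4]{l2} that this assumption can be removed or
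much weakened, which Theorem~\ref{t:main} confirms. We do not address his
further conjecture that $|\Sigma(\alpha)|\le Cn-(C-1)^2$ suffices.
\end{remark}

\begin{remark}
The theorem covers every zero-sum-free sequence with
$N:=|\Sigma(\alpha)|\le n^{3/2}/15$. Indeed, take
$C:=\lfloor 2N/n\rfloor+1$. Since $N>n$, we have
$3\le C\le3N/n\le\sqrt n/5$. Hence $C\sqrt{6n}<n/2$ and
$N<Cn/2<Cn-C^2\sqrt{6n}$, and the conclusion holds with $h>n/2$ and
$|X|\le2N/n$. Under the assumption $n\ge(4C)^3$ one is limited to
$N<\frac14n^{4/3}$.
\end{remark}

The idea of the proof is as follows. We replace $\alpha$ with an extremal
sequence in which no two distinct terms satisfy a short linear relation, and
we cut all its multiplicities down to $C$. By a double count, fewer than
$C\sqrt{6n}$ terms remain, so more than $n-C\sqrt{6n}$ terms have been cut
off. If these are not all equal, then each of them accounts for $C$
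subsequence sums, which is too many. If they are all equal, then they form
the progression $P$.

Two steps are taken from~\cite{l2}: the exchange of $u$ copies of one term
for $v$ copies of another, and the concluding use of Ruzsa's covering
argument~\cite{r}. The double count, which replaces the appeal
to~\cite{ghhllp}, and the count of the terms cut off, which replaces the
estimates of the multiplicities, are new to the best of our knowledge.

Section~\ref{s:notation} fixes the notation. Two lower bounds for the number
of subsequence sums are proved in Section~\ref{s:basic}, the extremal
sequence is chosen in Section~\ref{s:extremal}, and the theorem is deduced in
Section~\ref{s:proof}.

\section{Notation}\label{s:notation}

Sequences are finite and unordered, and are written multiplicatively. Thus
$\alpha=a_1^{m_1}\dotsb a_s^{m_s}$, with distinct group elements $a_i$ and
positive integers $m_i$, contains $a_i$ with \emph{multiplicity} $m_i$. Its
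\emph{length}, \emph{sum}, and \emph{support} are
  $$ |\alpha|:=\sum_i m_i,\qquad \sigma(\alpha):=\sum_i m_ia_i,\qquad
     \supp(\alpha):=\{a_1,\dotsc,a_s\}. $$
A finite set is regarded as a sequence with all multiplicities equal to $1$.
We write $\beta\mid\alpha$ if $\beta$ is a subsequence of $\alpha$, so that
  $$ \Sx(\alpha)=\{\sigma(\beta)\colon\beta\mid\alpha,\ |\beta|\ge1\}
     \quad\text{and}\quad \Sigma(\alpha)=\Sx(\alpha)\cup\{0\}. $$
The sequence $\alpha$ is zero-sum-free exactly when $0\notin\Sx(\alpha)$.

For sets $A$ and $B$ we put $A\pm B:=\{a\pm b\colon a\in A,\ b\in B\}$. The
order of $a$, possibly infinite, is $\ord(a)$, and
$[1,n]:=\{1,\dotsc,n\}$.

\section{Basic facts}\label{s:basic}

The first lemma is a standard one, going back to Bovey, Erd\H os, and
Niven~\cite{ben}.

\begin{lemma}\label{l:add}
If $\alpha=\alpha_1\dotsb\alpha_r$ is zero-sum-free, then
  $$ |\Sx(\alpha)|\ge|\Sx(\alpha_1)|+\dotsb+|\Sx(\alpha_r)|. $$
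In particular, $|\Sx(\alpha)|\ge|\alpha|$.
\end{lemma}

\begin{proof}
The $r$ sets $\sigma(\alpha_1\dotsb\alpha_{i-1})+\Sx(\alpha_i)$ lie in
$\Sx(\alpha)$. A common element of two of them would be the sum of two
subsequences, one properly contained in the other. This is impossible, as
$\alpha$ is zero-sum-free. For the last assertion, factor $\alpha$ into
single terms.
\end{proof}

For $k=1$ the next lemma is the $n^2/6$ bound of~\cite{ghhllp}, from which
the general case is derived in \cite[Lemma~7]{l2}. We prove it directly.
Measuring the growth of a set of sums by comparing it with its translates is
a classical device of Erd\H os and Heilbronn~\cite{eh}, also used
in~\cite{o,ghhllp,liu}.

\begin{lemma}\label{l:quad}
Let $k$ be a positive integer. If $\alpha$ is zero-sum-free and all its
multiplicities are at most $k$, then $|\alpha|^2\le6k\,|\Sx(\alpha)|$.
\end{lemma}

\begin{proof}
Write $\alpha=g_1\dotsb g_n$ and put $g_0:=0$. As $0$ is not a term of
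$\alpha$, no element occurs more than $k$ times among $g_0,\dotsc,g_n$. For
$I\subseteq[1,n]$ let $S_I:=\Sigma\bigl(\prod_{i\in I}g_i\bigr)$.

Fix $I\subseteq[1,n]$, let $t:=|I|$ and $J:=[1,n]\setminus I$, and put
  $$ B_i:=S_I\setminus(S_I+g_i)=\{x\in S_I\colon x-g_i\notin S_I\},
                                                     \qquad i\in[1,n]. $$
For $i\in I$, the sets $B_i$ and $S_{I\setminus\{i\}}+g_i$ are disjoint
subsets of $S_I$. For $j\in J$, the sets $B_j$ and $S_I+g_j$ are disjoint
subsets of $S_{I\cup\{j\}}$. Therefore
\begin{equation}\label{e:incr}
  |B_i|\le|S_I|-|S_{I\setminus\{i\}}|\quad(i\in I),\qquad
  |B_j|\le|S_{I\cup\{j\}}|-|S_I|\quad(j\in J).
\end{equation}

Now let $i\in I\cup\{0\}$ and $j\in J$. Then $g_i\in S_I$, while
$-g_j\notin S_I$ because $\alpha$ is zero-sum-free. This leaves two
possibilities:
\begin{itemize}
\item $g_i-g_j\notin S_I$, and then $g_i\in B_j$;
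\item $g_i-g_j\in S_I$, and then $i\ne0$ and $g_i-g_j\in B_i$.
\end{itemize}
Given $j$, the first occurs for at most $k|B_j|$ indices $i$. Given $i\in I$,
the second occurs for at most $k|B_i|$ indices $j$. Counting the pairs
$(i,j)$, we get
\begin{equation}\label{e:count}
  (t+1)(n-t)\le k\Bigl(\sum_{i\in I}|B_i|+\sum_{j\in J}|B_j|\Bigr).
\end{equation}

Let $f_t$ be the average of $|S_I|$ over all $t$-element sets
$I\subseteq[1,n]$. Substituting~\eqref{e:incr} into~\eqref{e:count} and
averaging over these sets gives
  $$ (t+1)(n-t)\le k\bigl(t(f_t-f_{t-1})+(n-t)(f_{t+1}-f_t)\bigr),
                                                    \qquad 0\le t\le n, $$
where a term with coefficient zero is omitted. We add up these inequalities.
The left-hand sides sum to $n(n+1)(n+2)/6$. On the right, each difference
$f_t-f_{t-1}$ has total coefficient $kt+k(n-t+1)=k(n+1)$. Hence
$n(n+2)/6\le k(f_n-f_0)=k\,|\Sx(\alpha)|$.
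\end{proof}

\section{The extremal sequence}\label{s:extremal}

The following lemma is a variant of \cite[Lemma~6 and Corollary~3]{l2}, and
the exchange in its proof is Lev's transfer operation. Performing the
exchange in both directions spares us any case analysis.

\begin{lemma}\label{l:ext}
Let $\alpha$ be a zero-sum-free sequence with support
$\{a_1,\dotsc,a_s\}$. There is a sequence $\beta=a_1^{m_1}\dotsb a_s^{m_s}$
with the same support such that $|\beta|\ge|\alpha|$,
$\Sx(\beta)\subseteq\Sx(\alpha)$, and for any $i\ne j$ the sums
\begin{equation}\label{e:grid}
  xa_i+ya_j,\qquad 0\le x<m_i,\quad 0\le y<m_j,
\end{equation}
are pairwise distinct.
\end{lemma}

\begin{proof}
Call $\beta$ \emph{admissible} if $\supp(\beta)=\supp(\alpha)$ and
$\Sx(\beta)\subseteq\Sx(\alpha)$. An admissible sequence is zero-sum-free,
and so has length at most $|\Sx(\alpha)|$ by Lemma~\ref{l:add}. We can
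therefore choose an admissible $\beta=a_1^{m_1}\dotsb a_s^{m_s}$ whose vector
$w:=(|\beta|,m_1,\dotsc,m_s)$ is lexicographically largest. Since $\alpha$ is
admissible, $|\beta|\ge|\alpha|$.

Suppose that two of the sums~\eqref{e:grid} coincide. Then $ua_i=va_j$ for
integers $u$ and $v$, not both zero, with $|u|<m_i$ and $|v|<m_j$. If
$uv\le0$, then $a_i^{|u|}a_j^{|v|}$ is a nonempty zero-sum subsequence of
$\beta$, which is impossible. So we may assume that $u,v>0$.

Form $\beta'$ from $\beta$ by adding $u$ copies of $a_i$ and removing $v$
copies of $a_j$; this keeps the support. A subsequence of $\beta'$ which is
not a subsequence of $\beta$ has more than $m_i$ copies of $a_i$. Trading $u$
of them for $v$ copies of $a_j$ turns it into a nonempty subsequence of
$\beta$ with the same sum. Thus $\beta'$ is admissible. By symmetry, so is
the sequence formed from $\beta$ by adding $v$ copies of $a_j$ and removing
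$u$ copies of $a_i$. The vectors of these two sequences are $w+d$ and $w-d$
for some $d\ne0$. One of them is lexicographically larger than $w$, a
contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Let $\beta=a_1^{m_1}\dotsb a_s^{m_s}$ be as in Lemma~\ref{l:ext}; it is
zero-sum-free since $\Sx(\beta)\subseteq\Sx(\alpha)$. Renumber so that the
multiplicities exceeding $C$ are $m_1,\dotsc,m_r$, and put
  $$ e_i:=m_i-C\quad(1\le i\le r),\qquad h:=e_1+\dotsb+e_r. $$
Removing $a_1^{e_1}\dotsb a_r^{e_r}$ from $\beta$ leaves a sequence of length
at least $n-h$, with all multiplicities at most $C$ and with fewer than $Cn$
subsequence sums. Lemma~\ref{l:quad} gives $n-h<\sqrt{6C\cdot Cn}$; that is,
$h>n-C\sqrt{6n}$. By the hypothesis of the theorem,
\begin{equation}\label{e:key}
  |\Sigma(\alpha)|<C(n-C\sqrt{6n})<Ch.
\end{equation}
In particular, $h>0$ and $r\ge1$.

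Suppose that $r\ge2$, and consider the sequences
  $$ \beta_1:=a_1^{e_1}a_2^{C-1},\quad\dotsc,\quad
     \beta_{r-1}:=a_{r-1}^{e_{r-1}}a_r^{C-1},\quad
     \beta_r:=a_r^{e_r}a_1^{C-1}. $$
For each $i\le r$ they use, in total, $e_i+C-1<m_i$ copies of $a_i$. Hence
$\beta_1\dotsb\beta_r\mid\beta$ and, the sums~\eqref{e:grid} being distinct,
$|\Sx(\beta_i)|=(e_i+1)C-1\ge Ce_i$. Lemma~\ref{l:add} now yields
  $$ |\Sx(\alpha)|\ge|\Sx(\beta_1\dotsb\beta_r)|\ge Ce_1+\dotsb+Ce_r=Ch, $$
contrary to~\eqref{e:key}.

Thus $r=1$, and $a:=a_1$ has multiplicity $h+C$ in $\beta$. As $\beta$ is
zero-sum-free, $\ord(a)>h+C>h+1$, and so $P=\{a,2a,\dotsc,ha\}$ has $h$
elements. Also, $a^h\cdot a_1\dotsb a_s\mid\beta$, whence
  $$ \Sigma(\supp(\alpha))+P\subseteq\Sx(\beta)\subseteq\Sx(\alpha). $$

We finish, as in~\cite{l2}, with Ruzsa's covering argument. Among the sets
$X\subseteq\Sigma(\supp(\alpha))$ which contain $0$ and for which the sets
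$x+P$, $x\in X$, are pairwise disjoint, take a largest one. Since
$X+P\subseteq\Sigma(\alpha)$, we have $|X|h=|X+P|<Ch$ by~\eqref{e:key}, so
that $|X|\le C-1$. If $g\in\Sigma(\supp(\alpha))$, then $g+P$ meets $X+P$,
for otherwise $g$ could be added to $X$. Hence $g\in X+P-P$. This applies to
every term of $\alpha$, and $P-P=\{ta\colon|t|\le h-1\}$, which gives the
last assertion. \qed

\end{document}
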